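\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Qq}{{\mathcal Q}}
\newcommand{\Vv}{{\mathcal V}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\TR}{\operatorname{Tr}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\lip}{\Cc_{\mathrm{Lip}}}
\newcommand{\ubox}{\overline{\dim}_B}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title[Riemannian Geometry of Ultrametric Cantor Sets]
{Noncommutative Riemannian Geometry of Ultrametric Cantor Sets: A Short Proof}
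\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pearson and Bellissard attached a family of spectral triples to an ultrametric
Cantor set $(C,d)$. They showed that it yields the metric, the upper box
dimension, a probability measure and a family of closable Dirichlet forms. A
short, self-contained proof of these four statements is given. It rests on one
elementary lemma about balls. The dimension then follows from two one-line
estimates, and the Dirichlet form is the squared norm of an operator that is
visibly closed. The proof also covers measures without full support, for which
the original measure on the space of choices is undefined. For the triadic
Cantor set the method gives (i) the spectrum, (ii) the Weyl law, (iii) an exact
formula for the moments of the diffusion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent The purpose of this note is to give a short proof of the main result
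of Pearson and Bellissard \cite{PB}. It says that an ultrametric Cantor set
$(C,d)$ carries spectral triples, in the sense of Connes \cite{CON}, from which
a metric, a dimension, a volume and a Laplace--Beltrami operator can be read
off. The result has four parts. They are Theorems 1--4 below, numbered as in
\cite{PB}. All references to that paper are to its first arXiv version.

\medskip
\noindent The point of view adopted here is to work with pairs of points. Two
distinct points lie in a smallest ball, so the pairs fall into classes, one for
each ball. A choice function selects one pair from each class. A supremum over
choices is therefore a supremum over pairs, and this gives the metric. An
average over choices is an integral over pairs, and this gives the Dirichlet
form.

\medskip
\noindent Three parts of the original argument disappear. First, boundaries of
trees, profinite structures and Michon's correspondence \cite{MIC}, which occupy
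two sections and the appendix of \cite{PB}, are replaced by Lemma~\ref{lem-balls}.
Second, the dimension is found without the formula for the abscissa of a general
Dirichlet series and without comparing upper limits along different scales.
Third, closability needs no Cauchy sequences or almost everywhere convergent
subsequences on the space of choices. The original arguments for
Theorems~\ref{th-dist} and~\ref{th-meas} were already brief and are only
abridged. The proof ends with Section~\ref{ssect-supp}. Its outside ingredients
are textbook facts, such as the Riesz representation theorem and the existence
of countable products of probability measures.

\medskip
\noindent Most of the individual ideas have a history. Taking the balls as the
vertices of a tree is folklore; see \cite[\S 2]{Woe}. Sums of two-point spectral
triples are due to Christensen and Ivan \cite{ChI}. Julien, Kellendonk and
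Savinien \cite{JKS} survey the subject from that angle, and state the dimension
theorem for bounded branching. The count (\ref{eq-count}) appears in \cite{PB}
as a pair of inequalities, and its weights are used for subshifts in
\cite{KS,KLS}. That jump forms are closed on their maximal domain is classical
\cite[\S 1.2]{FOT}. The closest precedents for Section~\ref{sect-form} are the
work of Kigami \cite{Kig}, who related the Pearson--Bellissard form to jump forms
induced by random walks on trees, and that of Bradley \cite{Bra}, who wrote the
generator as an integral operator when sibling balls have equal diameters. The
eigenfunctions of Section~\ref{ssect-delta} are ultrametric wavelets \cite{Koz},
and were identified for this operator by Julien and Savinien \cite{JS}. The
description of the heat semigroup as a mixture of averaging operators is taken
from Bendikov, Grigor'yan, Pittet and Woess \cite{BGPW}. What is offered here is
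a direct route to the four theorems in full generality.

\section{Statement of Main Results}
\label{sect-main}

\noindent Throughout, $C$ is a Cantor set with a regular ultrametric $d$. In
other words, $(C,d)$ is a nonempty compact metric space with no isolated point,
and $d(x,y)\le\max\{d(x,z),d(z,y)\}$ for all $x,y,z$.

A {\em ball} is a subset of the form $B(x,r)=\{y:d(x,y)\le r\}$ with $r>0$. Let
$\Vv$ be the set of balls, and let $\epsilon(v)$ be the diameter of $v\in\Vv$.
The {\em children} of $v$ are the classes of the equivalence relation
$d(x,y)<\epsilon(v)$ on $v$, and $m_v$ is their number. These are the vertices,
weights and children of the Michon tree (Remark~\ref{rem-michon}).

\begin{defini}
For $v\in\Vv$ let $\Upsilon_v=\{(x,y)\in v\times v: d(x,y)=\epsilon(v)\}$. The
space of {\em choices} is $\Upsilon(C)=\prod_{v\in\Vv}\Upsilon_v$. The
coordinates of a choice $\tau$ are written $\tau(v)=(\tau_+(v),\tau_-(v))$.
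\end{defini}

\noindent On $\Hh=\bigoplus_{v\in\Vv}\CM^2$, the Dirac operator and the
representation of $\Cc(C)$ attached to $\tau$ are
$$
D=\bigoplus_{v}\frac1{\epsilon(v)}\begin{pmatrix}0&1\\1&0\end{pmatrix},
\qquad
\pi_\tau(f)=\bigoplus_{v}
\begin{pmatrix}f(\tau_+(v))&0\\0&f(\tau_-(v))\end{pmatrix}.
$$
Let $\lip(C)$ be the algebra of Lipschitz functions. The first statement
concerns the metric.

\begin{theo}
\label{th-dist}
For all $x,y\in C$,
$$
d(x,y)=\sup\Big\{|f(x)-f(y)|\,:\,f\in\lip(C),\
\sup_{\tau\in\Upsilon(C)}\|[D,\pi_\tau(f)]\|\le1\Big\}.
$$
\end{theo}

\noindent Let $s_0\in[0,\infty]$ be the abscissa of convergence of
$$
\zeta(s)=\tfrac12\TR(|D|^{-s})=\sum_{v\in\Vv}\epsilon(v)^s .
$$
Let $N(\delta)$ be the smallest size of a cover of $C$ by sets of diameter at
most $\delta$. The upper box dimension is
$\ubox(C)=\limsup_{\delta\downarrow0}\log N(\delta)/(-\log\delta)$. Write
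$\lambda_1>\lambda_2>\cdots$ for the distinct diameters of balls, and let $M_n$
be an upper bound for $m_v$ over the balls with $\epsilon(v)\ge\lambda_n$.

\begin{theo}
\label{th-box}
The inequality $s_0\le\ubox(C)$ always holds. It is an equality if
$\log M_n/(-\log\lambda_n)\to0$.
\end{theo}

\noindent Following \cite[\S 2]{PB}, $C$ is called {\em $\zeta$-regular} if
$s_0<\infty$, if $\lim_{s\downarrow s_0}(s-s_0)\zeta(s)>0$, and if for some
choice $\tau$ the limit
\begin{equation}
\label{eq-mu}
\mu(f)=\lim_{s\downarrow s_0}
\frac{\TR(|D|^{-s}\pi_\tau(f))}{\TR(|D|^{-s})}
\end{equation}
exists for every $f\in\lip(C)$.

\begin{theo}
\label{th-meas}
If $C$ is $\zeta$-regular, the limit (\ref{eq-mu}) exists for every $f\in\Cc(C)$
and every $\tau$. It does not depend on $\tau$, and it defines a probability
measure $\mu$ on $C$.
\end{theo}

\noindent A non-negative symmetric form $Q$ on the real Hilbert space
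$L^2(C,\mu)$ will be called {\em Markovian} if its domain is stable under
$f\mapsto\tilde f=\min(\max(f,0),1)$ and $Q(\tilde f,\tilde f)\le Q(f,f)$. A
{\em Dirichlet form} is a densely defined closed Markovian form.

\begin{theo}
\label{th-form}
If $C$ is $\zeta$-regular, then $\mu$ gives rise to a probability measure $\nu$
on $\Upsilon(C)$ such that, for every $s\in\RM$,
$$
Q_s(f,g)=\frac12\int_{\Upsilon(C)}
\TR\big(|D|^{-s}[D,\pi_\tau(f)]^*[D,\pi_\tau(g)]\big)\,d\nu(\tau)
$$
is a closable Markovian form on a dense subspace of $L^2(C,\mu)$.
\end{theo}

\noindent When $\Supp(\mu)=C$, the measure $\nu$ and the domain are exactly those
of \cite{PB}. Otherwise the formula for $\nu$ given there divides by zero, and
Section~\ref{ssect-supp} supplies the missing definition.
Section~\ref{ssect-delta} adds that the closure of $Q_s$ is a Dirichlet form,
and diagonalizes its generator $\Delta_s$.

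\section{The Tree of Balls}

\noindent Let $\Ee$ be the space of real locally constant functions on $C$. It
is the span of the indicator functions of balls.

\begin{lemma}
\label{lem-balls}
(i) The diameters of balls form a sequence $\lambda_n\downarrow0$, and finitely
many balls have each diameter. The children of a ball are balls, and
$2\le m_v<\infty$.

\noindent (ii) The sets $\Upsilon_v$ are nonempty and clopen, and they partition
$\{(x,y):x\ne y\}$.

\noindent (iii) For every $\delta>0$,
\begin{equation}
\label{eq-count}
N(\delta)=1+\sum_{v:\,\epsilon(v)>\delta}(m_v-1).
\end{equation}

\noindent (iv) Each $f\in\Ee$ is Lipschitz, and is constant on all but finitely
many balls. The space $\Ee$ is uniformly dense in $\Cc(C,\RM)$.
\end{lemma}

\pf The relation $d(x,y)\le\delta$ is an equivalence relation with open classes.
By compactness the balls of radius $\delta$ thus form a finite partition
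$\Pp(\delta)$ of $C$. The function $d$ is constant on the product of two
disjoint balls, so it takes finitely many values above $\delta$. As no point is
isolated, its positive values form an infinite sequence $\lambda_n\downarrow0$.
Put $\Pp_n=\Pp(\lambda_n)$.

A ball $v$ has more than one point, so its diameter is some $\lambda_n$ and is
attained. Then $v\in\Pp_n$. Its children are the blocks of $\Pp_{n+1}$ inside
it, there are at least two of them, and $\Upsilon_v$ is the union of the
products of two distinct children. For $x\neq y$, the ball $B(x,d(x,y))$ has
diameter $d(x,y)$, and no other ball of that diameter contains $x$. This proves
(i) and (ii).

A set of diameter at most $\delta$ lies in one block of $\Pp(\delta)$, so
$N(\delta)=\#\Pp(\delta)$. Also $\Pp(\delta)=\Pp_n$ for the first $n$ with
$\lambda_n\le\delta$. Now $\Pp_1=\{C\}$, and $\Pp_{k+1}$ is obtained from
$\Pp_k$ by replacing each ball $v$ of diameter $\lambda_k$ by its $m_v$
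children. This gives (iii).

By compactness, $f\in\Ee$ is constant on the blocks of some $\Pp_n$. It is
therefore Lipschitz, and constant on every ball of diameter at most $\lambda_n$.
Density follows from uniform continuity.
\epf

\begin{rem}
\label{rem-michon}
{\em In \cite{PB}, $C$ is presented as the boundary of a weighted tree in which
every vertex branches, and $[v]$ is the set of paths through $v$. There
$B(x,r)=[v]$, where $v$ is the first vertex of weight at most $r$ on the path
$x$. Hence $v\mapsto[v]$ is a bijection from vertices to balls, which preserves
children and turns weights into diameters. So the objects of
Section~\ref{sect-main} are those of \cite{PB}. The proofs do not use this
dictionary.}
\end{rem}

\section{The Spectral Triple}

\subsection{Verification of the Axioms}

Write $\partial f(x,y)=f(x)-f(y)$. Multiplying $2\times2$ matrices gives
\begin{equation}
\label{eq-comm}
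[D,\pi_\tau(f)]=\bigoplus_v\frac{\partial f(\tau(v))}{\epsilon(v)}
\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\qquad \epsilon(v)=d(\tau_+(v),\tau_-(v)).
\end{equation}
This operator is bounded if $f$ is Lipschitz. As a direct sum of Hermitian
matrices, $D$ is self-adjoint on its natural domain, which $\pi_\tau(f)$
preserves. Its inverse is compact by Lemma~\ref{lem-balls}(i). The
representation is faithful, since every ball contains a chosen point. The
grading $\bigoplus_v\operatorname{diag}(1,-1)$ commutes with $\pi_\tau(f)$ and
anticommutes with $D$. So each choice makes $(\lip(C),\Hh,D)$ an even spectral
triple.

\subsection{The Metric: Proof of Theorem~\ref{th-dist}}

By Lemma~\ref{lem-balls}(ii), $\tau(v)$ runs through all pairs of distinct
points as $\tau$ and $v$ vary. By (\ref{eq-comm}),
$\sup_\tau\|[D,\pi_\tau(f)]\|$ is therefore the Lipschitz constant of $f$. The
supremum in the theorem is thus at most $d(x,y)$, and $f=d(x,\cdot)$ attains
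this value.
\epf

\section{The $\zeta$-Function: Proof of Theorem~\ref{th-box}}

\noindent Let $s>a>\ubox(C)$, so that $N(\delta)\le c\,\delta^{-a}$ on
$(0,\lambda_1]$ for some $c$. By (\ref{eq-count}), fewer than $N(\delta)$ balls
have diameter above $\delta$. Hence
$$
\zeta(s)=\int_0^{\lambda_1}\#\{v:\epsilon(v)>\delta\}\,s\,\delta^{s-1}d\delta
\le cs\int_0^{\lambda_1}\delta^{s-a-1}d\delta<\infty ,
$$
and $s_0\le\ubox(C)$. Conversely, let $s>s_0$ and $\eta>0$. The hypothesis on
$M_n$ gives a constant $c$ with $m_v\le c\,\epsilon(v)^{-\eta}$ for all $v$. By
(\ref{eq-count}),
$$
N(\delta)-1\le c\sum_{\epsilon(v)>\delta}\epsilon(v)^{s}\,\epsilon(v)^{-s-\eta}
\le c\,\zeta(s)\,\delta^{-s-\eta}.
$$
So $\ubox(C)\le s+\eta$, and $\ubox(C)\le s_0$. Each of the two inequalities is
trivial when its right side is infinite.
\epf

\section{Measures on Points and on Choices}

\subsection{The Measure on $C$: Proof of Theorem~\ref{th-meas}}

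For $s>s_0$ the quotient in (\ref{eq-mu}) equals
$$
\mu_{s,\tau}(f)=\frac1{\zeta(s)}\sum_{v}\epsilon(v)^s\,
\frac{f(\tau_+(v))+f(\tau_-(v))}2 ,
$$
so $\mu_{s,\tau}$ is a probability measure. If $f\in\Ee$, only finitely many
terms depend on $\tau$, by Lemma~\ref{lem-balls}(iv). Since $\zeta(s)\to\infty$
as $s\downarrow s_0$, the limit exists for every $\tau$ and has the same value.
All the $\mu_{s,\tau}$ have norm $1$, so this conclusion passes from $\Ee$ to
$\Cc(C)$ by density and linearity. The limit is a positive functional with
$\mu(1)=1$, hence a probability measure.
\epf

\subsection{The Measure on $\Upsilon(C)$}

Put $Z_v=(\mu\times\mu)(\Upsilon_v)$. Then $Z_v>0$ exactly when at least two
children of $v$ have positive measure. In that case let $\nu_v$ be the
restriction of $Z_v^{-1}\mu\times\mu$ to $\Upsilon_v$. If $\Supp(\mu)=C$, this
covers every $v$. The remaining factors are defined in Section~\ref{ssect-supp}.
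In all cases $\nu=\bigotimes_v\nu_v$.

\section{The Dirichlet Forms and Their Generators}
\label{sect-form}

\subsection{A Closed Gradient: Proof of Theorem~\ref{th-form} for Full Support}
\label{ssect-grad}

Define a symmetric function $J$ on $C\times C$ as follows. On $\Upsilon_v$ it
has the constant value $J_v=\epsilon(v)^{s-2}/Z_v$, or $J_v=0$ if $Z_v=0$. On the
diagonal it vanishes. Set
$$
\Ff=\{f\in L^2(\mu):\sqrt J\,\partial f\in L^2(\mu\times\mu)\},
\qquad
\Qq(f,g)=\iint J\,\partial f\,\partial g\;d\mu\,d\mu .
$$
The map $\partial:L^2(\mu)\to L^2(\mu\times\mu)$ is bounded, and multiplication
by $\sqrt J$ is closed. So the operator $\sqrt J\,\partial$ is closed on $\Ff$,
which says that $\Qq$ is closed. It is Markovian because
$|\partial\tilde f|\le|\partial f|$. If $f\in\Ee$, then $\partial f$ vanishes on
all but finitely many $\Upsilon_v$, so $\Ff$ contains the dense subspace $\Ee$.
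Thus $\Qq$ is a Dirichlet form, whatever the support of $\mu$.

For $f,g\in\Ee$, formula (\ref{eq-comm}) gives the finite sum
\begin{equation}
\label{eq-Q}
Q_s(f,g)=\sum_v\epsilon(v)^{s-2}\int_{\Upsilon_v}\partial f\,\partial g\;d\nu_v .
\end{equation}
The terms with $Z_v>0$ add up to $\Qq(f,g)$, by Lemma~\ref{lem-balls}(ii). If
$\Supp(\mu)=C$ there are no others. Then $Q_s$ is the restriction of $\Qq$ to
$\Ee$, so it is closable. It is Markovian because $\Ee$ is stable under
$f\mapsto\tilde f$.
\epf

\subsection{General Support: End of the Proof}
\label{ssect-supp}

It is enough to arrange that the terms of (\ref{eq-Q}) with $Z_v=0$ vanish. Let
$K=\Supp(\mu)$, so that a ball has positive measure exactly when it meets $K$.
Fix a point $p_v\in v\cap K$ in each such ball. Define $R:C\to K$ by $R(x)=x$ on
$K$, and otherwise by $R(x)=p_v$, where $v=B(x,\operatorname{dist}(x,K))$ is the
smallest ball that contains $x$ and meets $K$. Since two balls are nested or
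disjoint, $R$ maps a ball meeting $K$ into itself, and is constant on a ball
missing $K$. Hence, for $f\in\Ee$, the function $f\circ R$ lies in $\Ee$ and
equals $f$ almost everywhere. Take these functions $f\circ R$ as the domain of
$Q_s$. This space is stable under truncation and has the same image in
$L^2(\mu)$ as $\Ee$.

If $Z_v=0$, some child $w$ of $v$ misses $K$. Pick $y\in w$. Take $x=R(y)$ if
$v$ meets $K$, and any $x\in v\setminus w$ if it does not. In both cases
$(x,y)\in\Upsilon_v$ and $R(x)=R(y)$. Let $\nu_v$ be the point mass at $(x,y)$.
The corresponding term of (\ref{eq-Q}) vanishes on the domain, so $Q_s$ is again
the restriction of $\Qq$ to the image of $\Ee$. In particular the form does not
depend on the points picked.
\epf

\begin{rem}
{\em This case does occur. Take the triadic set $C_3$ of
Section~\ref{sect-triadic} and a copy with $3$ replaced by $4$, and place them
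at distance $2$ from each other. The union $C$ is $\zeta$-regular, $\mu$ is
carried by $C_3$, and $Z_C=0$. The indicator $\chi$ of the copy is zero in
$L^2(\mu)$, while (\ref{eq-Q}) gives $Q_s(\chi,\chi)=2^{s-2}$ for every
probability measure $\nu$. So representatives have to be selected, as was done
above.}
\end{rem}

\subsection{The Closure and the Spectrum}
\label{ssect-delta}

Let $\Delta_s$ be the non-positive self-adjoint operator of the closed form
$\Qq$. The semigroup of a Dirichlet form preserves the condition $0\le f\le1$
\cite[Thm.~1.4.1]{FOT}, so $e^{t\Delta_s}$ is Markovian. Let $W_v\subset\Ee$
consist of the functions that vanish off $v$, are constant on each child of $v$,
and have integral $0$.

\begin{proposi}
\label{prop-spec}
The closure of $Q_s$ is the Dirichlet form $(\Qq,\Ff)$. The space $L^2(\mu)$ is
the orthogonal sum of the constants and the $W_v$. The operator $-\Delta_s$
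vanishes on the constants and acts on $W_v$ as the scalar
\begin{equation}
\label{eq-eig}
\Lambda_v=2J_v\,\mu(v)+2\int_{C\setminus v}J(x,y)\,d\mu(y),\qquad x\in v .
\end{equation}
\end{proposi}

\pf Inside the functions constant on the blocks of $\Pp_{n+1}$, the orthogonal
complement of those constant on the blocks of $\Pp_n$ is
$\bigoplus_{\epsilon(v)=\lambda_n}W_v$. This gives the decomposition. Let
$f\in W_v$ and $g\in\Ff$. As $J\partial f$ is bounded and antisymmetric,
$\Qq(f,g)=\langle Lf,g\rangle$ with
$$
Lf(x)=2\int J(x,y)\,(f(x)-f(y))\,d\mu(y).
$$
For $x\notin v$, the function $J(x,\cdot)$ is constant on $v$, so $Lf(x)=0$. By
symmetry the integral in (\ref{eq-eig}) does not depend on $x\in v$. For
$x,y\in v$ one may replace $J(x,y)$ by $J_v$, because $\partial f$ vanishes
within a child. Hence $Lf=\Lambda_vf$. Finally, if $g\in\Ff$ is orthogonal to
$\Ee$ for $\langle\cdot,\cdot\rangle+\Qq$, then $\langle1,g\rangle=0$ and
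$(1+\Lambda_v)\langle f,g\rangle=0$ for all $v$ and $f\in W_v$. So $g=0$, and
$\Ee$ is a core.
\epf

\section{The Triadic Cantor Set}
\label{sect-triadic}

\noindent This section is not needed for Theorems 1--4. It shows that the main
example of \cite{PB} can be treated just as briefly.

\subsection{The Spectrum}

Let $C_3=\{0,1\}^\NM$, with $d(x,y)=3^{-n}$ when the longest common prefix has
length $n$. The balls are the cylinders. Thus $\zeta(s)=(1-2\cdot3^{-s})^{-1}$,
with a simple pole at $s_0=\ln2/\ln3$. A cylinder of length $n$ has
$\mu_{s,\tau}$-measure $3^{-ns}+O(1/\zeta(s))$. By the density of $\Ee$, $C_3$
is $\zeta$-regular, and $\mu$ gives this cylinder the mass $2^{-n}$. Put
$\alpha=s_0+2-s$ and $q=3^\alpha$. When $\alpha>0$, put also
$\kappa=2(2q-1)/(q(q-1))$.

\begin{theo}
(i) The eigenvalues of $-\Delta_s$ are $\Lambda_0=0$, counted once, and
$$
\Lambda_n=4q^{n-1}+2\sum_{j=0}^{n-2}q^j\qquad(n\ge1),
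$$
counted $2^{n-1}$ times. If $\alpha<0$, then $\Delta_s+2/(1-q)$ is compact. If
$\alpha\ge0$, then $\Delta_s$ has compact resolvent.

\noindent (ii) Let $\alpha>0$, and let $\Nn(\Lambda)$ count the eigenvalues that
are at most $\Lambda$. As $\Lambda\to\infty$, the ratio
$\Nn(\Lambda)/(\Lambda/\kappa)^{s_0/\alpha}$ has upper limit $1$ and lower limit
$1/2$.
\end{theo}

\pf A cylinder $v$ of length $j$ has $Z_v=2^{-2j-1}$, $J_v=2(2q)^j$ and
$\dim W_v=1$. The points at distance $3^{-j}$ from a given point have measure
$2^{-j-1}$. So (\ref{eq-eig}) gives $\Lambda_n$ for each of the $2^{n-1}$
cylinders of length $n-1$. The sequence $\Lambda_n$ tends to $2/(1-q)$ if $q<1$
and to $\infty$ if $q\ge1$. This proves (i). For $q>1$ and $n\ge1$,
\begin{equation}
\label{eq-Ln}
\Lambda_n=\kappa q^n-\frac2{q-1}.
\end{equation}
Since $\Nn=2^n=(q^n)^{s_0/\alpha}$ on $[\Lambda_n,\Lambda_{n+1})$, (ii) follows.
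\epf

\subsection{The Diffusion}

Let $\alpha>0$, and let $(X_t)$ be the Markov process with semigroup
$e^{t\Delta_s}$ and stationary law $\mu$.

\begin{theo}
For $t>0$ the operator $e^{t\Delta_s}$ has a positive bounded kernel. For
$\beta>0$ and $b=3^\beta$,
\begin{equation}
\label{eq-mom}
\EM\big(d(X_{t_0},X_{t_0+t})^\beta\big)
=\frac{b(b-1)}{2b-1}\sum_{n\ge1}\frac{1-e^{-t\Lambda_n}}{b^n}.
\end{equation}
As $t\downarrow0$, this quantity is asymptotic to $2bt/(b-q)$ if $\beta>\alpha$.
It equals $\frac{2}{\alpha\ln3}\,t\ln(1/t)+O(t)$ if $\beta=\alpha$. It lies
between two positive multiples of $t^{\beta/\alpha}$ if $\beta<\alpha$.
\end{theo}

\pf Let $E_n$ be the operator of averaging over cylinders of length $n$. For
$n\ge1$ the eigenprojection of $\Lambda_n$ is $E_n-E_{n-1}$. Therefore
$$
e^{t\Delta_s}=\sum_{n\ge0}p_nE_n,\qquad
p_n=e^{-t\Lambda_n}-e^{-t\Lambda_{n+1}}>0 .
$$
The kernel is the sum of $2^np_n$ over the $n\ge0$ with $d(x,y)\le3^{-n}$. It
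is positive, and it is bounded by (\ref{eq-Ln}). For two independent uniform
points of a cylinder of length $n$, the mean of $d^\beta$ is
$\sum_{j\ge0}2^{-j-1}b^{-n-j}=b^{1-n}/(2b-1)$. Summing by parts against $p_n$
gives (\ref{eq-mom}).

If $b>q$, divide by $t$ and apply monotone convergence, using
$\sum_{n\ge1}\Lambda_nb^{-n}=2(2b-1)/((b-1)(b-q))$. Otherwise choose the integer
$k$ with $q^{-k-1}<t\le q^{-k}$. If $b<q$, then $1-e^{-t\Lambda_n}$ is
comparable to $\min(1,tq^n)$. So the series is comparable to $b^{-k}$, hence to
$t^{\beta/\alpha}$. If $b=q$, the terms with $n>k$ contribute $O(t)$, and each
term with $n\le k$ is $\kappa t+O(tq^{-n}+t^2q^n)$. The series is then
$\kappa kt+O(t)$, and the factor in front of it is $2/\kappa$.
\epf

\begin{rem}
{\em For $s=s_0$ the Weyl exponent is $s_0/2$, and the mean square displacement
is $t\ln(1/t)/\ln3+O(t)$. Two details differ from \cite[\S 9]{PB}. The Weyl
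equivalent stated there holds along $\Lambda=\Lambda_n$ but not for all
$\Lambda\to\infty$, since $\Nn$ doubles at each eigenvalue. The constant stated
there for $\beta=\alpha$ simplifies to $1/(\alpha\ln3)$, which is half the value
found above. Two-sided Weyl bounds for substitution tilings are in \cite{JS},
and general estimates of moments are in \cite{Kig,BGPW}.}
\end{rem}

\section{Conclusion and Open Problems}

\noindent Each of the four theorems comes from a part of Lemma~\ref{lem-balls}.
The partition of pairs gives the metric and the Dirichlet form, the count of
blocks gives the dimension, and the locally constant functions give the measure.
The pole of $\zeta$ enters only through the divergence $\zeta(s)\to\infty$, and
Section~\ref{sect-form} applies to any probability measure on $C$. The argument
does not address the question, raised in \cite{PB}, of when $\mu$ is a multiple
of a Hausdorff measure. It also leaves aside the geometric conditions under
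which the numbers (\ref{eq-eig}) tend to infinity for $s=s_0$, which would give
$\Delta_{s_0}$ a compact resolvent.

\end{document}
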